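# Ramsey numbers of many copies of a sparse graph, without absorbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a $k$-vertex graph with maximum degree $\Delta$ and no isolated vertices. Sulser and Trujić proved that $r(nH)=(2k-\alpha(H))n+c(H)$ once $n\ge 2^{O(\Delta\log^2\Delta)}k$. We give a short, self-contained proof that uses only greedy embedding, averaging and an exchange of two vertices. Combined with a recent theorem of Draganić and Sudakov, the same proof lowers the threshold to $2^{O(\Delta\log\Delta)}k$.

## 1. Introduction

The Ramsey number $r(G)$ is the least $N$ such that every red–blue colouring of the edges of $K_N$ contains a monochromatic copy of $G$. Write $nH$ for $n$ disjoint copies of $H$, and $\alpha(H)$ for the independence number.

Burr, Erdős and Spencer [3] proved that if $H$ has $k$ vertices, none of them isolated, then $r(nH)-(2k-\alpha(H))n$ is constant for $n\ge n_0(H)$. Burr [2] obtained a bound on $n_0$ that is triply exponential in $k$, and Bucić and Sudakov [1] reduced it to $2^{O(k)}$. To our knowledge, the best previous result for general graphs of bounded degree is the following.

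**Theorem 1** (Sulser and Trujić [9]). *Let $H$ be a $k$-vertex graph with no isolated vertices and maximum degree $\Delta$. There are a constant $c=c(H)$ and $n_0=2^{O(\Delta\log^2\Delta)}k$ such that for all $n\ge n_0$,*
$$r(nH)=(2k-\alpha(H))n+c.$$

The only proof we know is the one in [9]. Its main ingredient is an efficient absorber, built by a randomised construction inside bi-dense sets. That construction is applied three times to obtain a structure theorem for critical colourings. The proof also quotes a density lemma of Graham, Rödl and Ruciński [7] and a bound on $r(H)$ from [4], and it refers to [1] for the final deduction.

**What is new.** Sections 2–5 prove Theorem 1 in full without quoting any result. There are two simplifications.

1. *No absorbers are needed.* At a cost of $2^{O(\Delta\log^2\Delta)}$ we can pass to sets in which each vertex sends the wrong colour to only an $O(\Delta^{-2})$ fraction of the set. Every large subset of such a set can be tiled by exchanging vertices, and the other embeddings become greedy. One red set and one blue set, chosen once, serve for the whole main argument.
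2. *We prove the recurrence $r((n+1)H)=r(nH)+2k-\alpha(H)$ directly.* For one inequality we delete vertices from a critical colouring, and for the other we add vertices. We never describe $c(H)$, and we need only two degree conditions on the exceptional vertices.

Section 6, which is not needed for Theorem 1, replaces the proof of one lemma by an application of [5]. This gives the following bound, which [9] obtained for bipartite $H$.

**Theorem 2.** *Theorem 1 holds with $n_0=2^{O(\Delta\log\Delta)}k$.*

**Credit.** Lemma 3 is a form of the Sauer–Spencer packing theorem [8]. Lemmas 4 and 5 are the argument of Graham, Rödl and Ruciński [7]; see also [6]. Ties come from [3], and Lemma 6 is a version of the tie lemma of [9] with a shorter proof. In Section 5, the first two steps are a shortened form of the cleaning procedure in [1, 9], and the shape of the final colouring goes back to Burr [2].

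## 2. Notation

A *colouring* is a red–blue colouring of the edges of a complete graph. Every lemma also holds with the colours interchanged. Fix a largest independent set $I$ of $H$, and put
$$F=H-I,\qquad \alpha=|I|,\qquad \beta=k-\alpha,\qquad t=k+\beta=2k-\alpha .$$

Following [3], join a red clique on $\beta n-1$ vertices to a blue clique on $kn-1$ vertices by red edges. A blue $H$ lies inside the blue clique, since $H$ has no isolated vertices. A red $H$ has at most $\alpha$ vertices in the blue clique, and so at least $\beta$ in the red one. Hence
$$r(nH)\ge tn-1. \tag{1}$$

If $\Delta=1$, then $nH$ is a matching with $\ell=nk/2$ edges, and equality holds in (1) for every $n$. Indeed, a colouring of $K_{3\ell-1}$ is either monochromatic or has a red edge meeting a blue edge. In the second case, delete their three vertices and use induction on $\ell$.

From now on $\Delta\ge2$. Every vertex of $I$ has a neighbour in $F$, so $\alpha\le\Delta\beta$ and
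$$k\le(\Delta+1)\beta\le2\Delta\beta. \tag{2}$$

Let $M=2^h$ be the least power of two greater than $16\Delta^2$, and set
$$\varepsilon=\frac1{16M},\qquad L=2\Delta\varepsilon^{-\Delta},\qquad K=(4L)^{h+3},$$
$$\rho=4Kk,\qquad q=2KL\rho,\qquad p=4\Delta q,\qquad n_0=4\Delta Kp .$$
All of these except $\varepsilon$ are integers. Since $h=O(\log\Delta)$ and $L=2^{O(\Delta\log\Delta)}$, we have
$$n_0=128\Delta^2LK^3k=2^{O(\Delta\log^2\Delta)}k .$$

A vertex set is *$D$-red* if each of its vertices has at most $D$ blue neighbours in the set. We define *$D$-blue* in the same way. Both properties pass to subsets.

We often embed a graph of maximum degree at most $\Delta$ *greedily*, with prescribed edge colours. The next vertex can be placed in a set $Z$ whenever each of its placed neighbours sends at most $D$ edges of the wrong colour to $Z$, and more than $\Delta D$ vertices of $Z$ are unused.

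## 3. Nearly monochromatic sets

**Lemma 3.** *Let $D\ge1$, and let $X$ be a $D$-red set with $|X|\ge3\Delta D$. Then $X$ contains a red copy of every graph $G$ with at most $|X|$ vertices and maximum degree at most $\Delta$.*

*Proof.* Add isolated vertices so that $|G|=|X|$, and place $G$ on $X$ with as few blue edges as possible. Suppose an edge $uv$ of $G$ is blue. Call $w\in X$ forbidden if, for some $z\in X$, one of $uz,zw$ is an edge of $G$ and the other is blue. At most $2\Delta D$ vertices are forbidden, and $u$ is one of them. Choose $w\ne v$ that is not forbidden, and exchange the vertices of $G$ placed at $u$ and $w$. Every edge that moves becomes red, and the blue edge $uv$ moves. This contradicts minimality. ∎

**Lemma 4.** *Let $\ell\ge k$, and let $P,Q$ be vertex sets, possibly equal, each of size at least $L\ell$. Then one of the following holds.*

*(i) There is a red $H$ with $F$ placed in $P$ and $I$ placed in $Q$.*

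*(ii) There are sets $A\subseteq P$ and $C$, each of size at least $\ell$, such that every vertex of $A$ has fewer than $\varepsilon|C|$ red neighbours in $C$. Moreover, $C$ is the common red neighbourhood, in $P$ or in $Q$, of a possibly empty set of fewer than $\Delta$ vertices of $P$.*

*Proof.* Assume that (ii) fails. We place the vertices of $F$ in $P$ one at a time. For each unplaced vertex $v$ of $H$, let $C_v$ be the common red neighbourhood of its placed neighbours, taken in $Q$ if $v\in I$ and in $P$ otherwise. We maintain
$$|C_v|\ge\varepsilon^jL\ell\ge2\Delta\ell,$$
where $j$ is the number of placed neighbours of $v$.

Let $u$ be the next vertex. For each unplaced neighbour $v$ of $u$, fewer than $\ell$ vertices of $P$ have fewer than $\varepsilon|C_v|$ red neighbours in $C_v$, because (ii) fails. Excluding all these vertices and the used ones removes fewer than $\Delta\ell+k\le2\Delta\ell$ vertices from $C_u$. Place $u$ on any remaining vertex.

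Once $F$ is placed, put each $v\in I$ on an unused vertex of $C_v$. This gives (i). ∎

In case (ii), counting red edges shows the following.

$(\ast)$ *For every $A'\subseteq A$, at least half of the vertices of $C$ have at most $2\varepsilon|A'|$ red neighbours in $A'$.*

**Lemma 5.** *Let $D$ be a positive multiple of $4k$. Every set of at least $KD$ vertices with no red $H$ contains a $D$-blue set of size $MD$.*

*Proof.* Put $z=D/4$. We show by induction on $j\ge0$ that every set $S$ of at least $(4L)^jz$ vertices with no red $H$ has a subset of size $2^jz$ inside which the average red degree is at most $(1+2^{j+1}\varepsilon)z$. The case $j=0$ is trivial.

To pass from $j$ to $j+1$, apply Lemma 4 with $P=Q=S$ and $\ell=4(4L)^jz$, obtaining $A$ and $C$ as in (ii). The induction hypothesis gives a subset $A'\subseteq A$ of size $2^jz\le\ell/4$. By $(\ast)$, at least $\ell/4$ vertices of $C\setminus A'$ have at most $2^{j+1}\varepsilon z$ red neighbours in $A'$. Among these, the induction hypothesis gives a subset $C'$ of size $2^jz$. The edges between $A'$ and $C'$ add at most $2^{j+1}\varepsilon z$ to the average red degree, so $A'\cup C'$ is as required.

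For $j=h+3$ we get a set of size $2MD$ with average red degree at most $D/2$. At least half of its vertices have red degree at most $D$ in it. ∎

Lemmas 5 and 3 with $D=4k$ give
$$r(H)\le\rho. \tag{3}$$

## 4. Ties

A *tie* is a set of $t$ vertices that contains both a red $H$ and a blue $H$.

**Lemma 6.** *Let $R,B$ be disjoint sets of size at least $q$, with no blue $H$ in $R$ and no red $H$ in $B$. Then there is a tie with $k$ vertices in one of these sets and $\beta$ vertices in the other.*

*Proof.* Put $D=2L\rho$, so that $q=KD$. Lemma 5 gives a $D$-red set $X\subseteq R$ and a $D$-blue set $Y\subseteq B$, both of size $MD$. Apply Lemma 4 with $P=X$, $Q=Y$ and $\ell=2\rho$.

In case (i), we have a red $H$ with $F$ in $X$ and $I$ in $Y$. Since $|Y|-k>\Delta D$, the image of $I$ extends greedily to a blue $H$ inside $Y$. The two copies form the required tie.

In case (ii), note that any at most $\Delta$ vertices of $X$ have at least $|X|-\Delta(D+1)\ge\varepsilon|X|$ common red neighbours in $X$. So $C$ cannot be a neighbourhood taken in $X$, and therefore $C\subseteq Y$. By $(\ast)$, at least $\rho$ vertices of $C$ have at most $2\varepsilon|A|$ red neighbours in $A$. By (3), these vertices contain a blue $H$, and hence a blue $F$. Since $|A|-k>2\varepsilon\Delta|A|$, this $F$ extends greedily to a blue $H$ with $I$ in $A\subseteq X$. As in case (i), the image of $I$ extends greedily to a red $H$ inside $X$. ∎

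For $n\ge1$, call a colouring *$n$-good* if it has at least $tn-2$ vertices and no monochromatic $nH$. By (1), there is an $n$-good colouring on $r(nH)-1$ vertices. If an $n$-good colouring contains a tie, then $n\ge2$ and deleting the tie leaves an $(n-1)$-good colouring.

**Lemma 7.** *Consider an $n$-good colouring on $N$ vertices.*

*(a) There are disjoint sets $R,B$ of size at least $\lfloor\beta n/2\rfloor$, with no blue $H$ in $R$ and no red $H$ in $B$.*

*(b) If there is no tie, then $kn\le p$ and $N\le p$.*

*Proof.* Put $w=N-k(n-1)\ge\beta n$. Deleting a maximal family of disjoint blue copies of $H$ leaves at least $w$ vertices with no blue $H$. The same holds for red. These two sets have disjoint subsets of size $\lfloor w/2\rfloor$, which proves (a).

If there is no tie, then $w<2q$ by Lemma 6. By (2), both $kn$ and $N$ are at most $kn+w\le(\Delta+2)w\le p$. ∎

## 5. Proof of Theorem 1

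Let $n\ge n_0$. It suffices to show that $r((n+1)H)=r(nH)+t$.

Take an $(n+1)$-good colouring on $r((n+1)H)-1$ vertices. Since $n>p$, it contains a tie by Lemma 7(b). Deleting the tie shows that
$$r((n+1)H)\le r(nH)+t .$$

For the reverse inequality, let $\chi$ be an $n$-good colouring on $N=r(nH)-1$ vertices. We construct a colouring on $N+t$ vertices with no monochromatic $(n+1)H$. Put $D=kp$ and $m=8\Delta^2p$. Then $D$ is a multiple of $4k$, we have $D\ge q\ge\rho$, and (2) gives
$$km\ge\beta m\ge4\Delta D,\qquad \beta n\ge2KD. \tag{4}$$

### Step 1. Removing ties

By Lemmas 7(a) and 5, there are disjoint sets $X_0,Y_0$ of size $MD$ such that $X_0$ is $D$-red with no blue $H$, and $Y_0$ is $D$-blue with no red $H$. Since $MD-2km\ge D\ge q$, repeated use of Lemma 6 gives $2m$ disjoint ties in $X_0\cup Y_0$. By the symmetry between the colours, we may assume that $m$ of them have $\beta$ vertices in $X_0$ and $k$ in $Y_0$. Write the union of these $m$ ties as $X_1\cup Y_1$, where
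$$X_1\subseteq X_0,\quad |X_1|=\beta m,\qquad Y_1\subseteq Y_0,\quad |Y_1|=km .$$

Take a maximal family of disjoint ties outside $X_1\cup Y_1$, say with $s$ members. Let $E_1$ be the set of vertices outside all $m+s$ ties, and put $d=n-m-s$. The colouring of $E_1$ is $d$-good and has no tie. By Lemma 7(b),
$$kd\le p,\qquad |E_1|\le p. \tag{5}$$

### Step 2. Cleaning

Let $\mathcal B$ be a maximal family of disjoint blue copies of $H$, each with one vertex in $E_1\cup X_1$ and $k-1$ vertices in $Y_1$. Put $b=|\mathcal B|$.

We claim that $b<kd$, so that $b\le p$. Otherwise, take $kd$ members of $\mathcal B$. They leave exactly $k(m+d-kd)$ vertices of $Y_1$ uncovered, and this number is at least $km-D\ge3\Delta D$. By Lemma 3 these vertices contain $m+d-kd$ further disjoint blue copies of $H$. With one blue copy from each of the $s$ ties, we get $m+d+s=n$ disjoint blue copies, a contradiction.

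Next, among the vertices not covered by $\mathcal B$, take a maximal family $\mathcal A$ of disjoint red copies of $F$, each with one vertex in $E_1$ and $\beta-1$ vertices in $X_1$. Put $a=|\mathcal A|$, so that $a\le p$.

Let $E,X,Y$ be what remains of $E_1,X_1,Y_1$ after deleting both families. Each of $X_1,Y_1$ loses at most $kp=D$ vertices. Thus
$$|X|\ge\beta m-D,\qquad |Y|\ge km-D, \tag{6}$$
$$N=|E|+|X|+|Y|+\beta a+kb+ts. \tag{7}$$
We also have two degree conditions.

* **(P1)** Every vertex of $E$, of $X$, or of a member of $\mathcal A$ has at most $D$ blue neighbours in $Y$.
* **(P2)** Every vertex of $E$ has at most $D$ red neighbours in $X$.

Indeed, suppose $v$ violates (P1). Since $Y$ has no red $H$, the blue neighbours of $v$ in $Y$ contain a blue $H$ by (3). Replacing one vertex of this copy by $v$ contradicts the maximality of $\mathcal B$. Similarly, if $v$ violates (P2), then its red neighbours in $X$ contain a red $F$. Replacing one vertex of this copy by $v$ contradicts the maximality of $\mathcal A$.

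### Step 3. The larger colouring

Take new disjoint sets $X',Y'$ with
$$|X'|=|X|+\beta(a+s+1),\qquad |Y'|=|Y|+k(b+s+1).$$
By (7), the set $E\cup X'\cup Y'$ has $N+t$ vertices. Colour its edges as follows:

* inside $E$, use $\chi$;
* inside $X'$, and between $E\cup X'$ and $Y'$, use red;
* inside $Y'$, and between $E$ and $X'$, use blue.

Suppose this colouring contains a monochromatic $(n+1)H$. We will find a monochromatic $nH$ in $\chi$.

Say that $g$ of the $n+1$ copies meet $E$, and that together they use $x$ vertices of $X'$ and $y$ vertices of $Y'$. By (5) we have $g\le p$, so $x,y\le D$. By (4) and (6),
$$|X|-x\ge3\Delta D,\qquad |Y|-y\ge3\Delta D. \tag{8}$$

We reproduce these $g$ copies in $\chi$, disjointly and in the same colour. Keep their vertices in $E$ fixed. Place their vertices from $X'$ greedily in $X$, and then their vertices from $Y'$ greedily in $Y$. Each placed vertex sends at most $D$ edges of the wrong colour to the current target set, by (P1), (P2) and the facts that $X$ is $D$-red and $Y$ is $D$-blue. By (8) there is always room.

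*Suppose the colour is blue.* The other $n+1-g$ copies lie in $Y'$, since $H$ has no isolated vertices. Hence $k(n+1-g)\le|Y'|-y$, that is,
$$|Y|-y\ge k(n-g-b-s).$$
By (8) and Lemma 3, the unused part of $Y$ contains at least $n-g-b-s$ disjoint blue copies of $H$. Add the $g$ reproduced copies, the $b$ members of $\mathcal B$, and one blue copy from each of the $s$ ties. This gives a blue $nH$ in $\chi$.

*Suppose the colour is red.* Each of the other $n+1-g$ copies has at most $\alpha$ vertices in $Y'$, and so at least $\beta$ in $X'$. Hence $\beta(n+1-g)\le|X'|-x$, that is,
$$|X|-x\ge\beta(n-g-a-s).$$
By (8) and Lemma 3, the unused part of $X$ and the family $\mathcal A$ together provide $n-g-s=m+d-g$ disjoint red copies of $F$. Extend each of them greedily to a red $H$ by placing $I$ in $Y$. This is possible by (P1), because the number of unused vertices of $Y$ never falls below
$$km-2D-\alpha(m+d)\ \ge\ \beta m-3D\ >\ \Delta D .$$
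Add the $g$ reproduced copies and one red copy from each of the $s$ ties. This gives a red $nH$ in $\chi$.

Both cases contradict the choice of $\chi$. Hence $r((n+1)H)\ge N+t+1=r(nH)+t$, and Theorem 1 follows. ∎

## 6. Proof of Theorem 2

Here we quote one result, from a recent preprint.

**Theorem** (Draganić and Sudakov [5, Theorem 1.6]). *Let $k,\Delta\ge1$ be integers. An $N$-vertex graph with at least $2k^{2\Delta}N^{2\Delta}$ cliques of order $4\Delta$ contains every graph with at most $k$ vertices and maximum degree at most $\Delta$.*

After Lemma 5, we used only that $K$ is a positive integer for which that lemma holds. Since $n_0=128\Delta^2LK^3k$, it suffices to prove Lemma 5 with
$$K=32\Delta^2\varepsilon^{-4\Delta}=2^{O(\Delta\log\Delta)} .$$

Let $S$ be a set of $N\ge KD$ vertices with no $D$-blue subset of size $MD$. We must find a red $H$ in $S$.

Every subset of $S$ of size $2MD$ has average red degree greater than $D/2$, so more than a $4\varepsilon$ fraction of its pairs are red. By averaging, the same fraction is exceeded in every larger subset. It follows that in any $U\subseteq S$ with $|U|\ge4MD$, at least half of the vertices have at least $\varepsilon|U|$ red neighbours in $U$. Otherwise the remaining vertices would form a set $W$ with $|W|>|U|/2$ and red density less than $\varepsilon|U|/(|W|-1)\le4\varepsilon$.

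Start with $U=S$. Choose such a vertex, replace $U$ by its red neighbourhood in $U$, and continue until $4\Delta$ vertices have been chosen. After $i<4\Delta$ choices we have $|U|\ge\varepsilon^iN\ge4MD$. So the number of red cliques of order $4\Delta$ in $S$ is at least
$$\frac1{(4\Delta)!}\prod_{i=0}^{4\Delta-1}\frac{\varepsilon^iN}{2}\ \ge\ \left(\frac{\varepsilon^{2\Delta}N}{8\Delta}\right)^{4\Delta}\ \ge\ (2k)^{2\Delta}N^{2\Delta},$$
where the last step uses $N\ge4Kk$. The quoted theorem now gives a red $H$. ∎
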